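\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\qn}{qn}
\newcommand{\df}[1]{\emph{#1}}

\begin{document}

\title{Fences: A Short Proof of the 33-Queue Bound\\ for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{queue number} of a graph is the least $k$ such that, for some order
of the vertices, the edges split into $k$ sets that contain no nested pair.
Pupyrev (2026) proved that planar graphs have queue number at most $33$. His
proof combines the tripod decomposition, a multigraph version of the $5$-queue
layout of planar $3$-trees, and a rule for reordering the paths of each tripod.

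We give a short, self-contained proof that needs none of these ingredients.
It rests on one lemma, which cuts a plane region along a zigzag of paths of a
breadth-first search tree, called a \emph{fence}. Applying the lemma to regions
in first-in first-out order produces the layout. Breaking ties consistently in
the search tree lowers the bound to $32$, and to $21$ for bipartite planar
graphs.
\end{abstract}

\section{Introduction}

Fix a linear order $\prec$ of the vertices of a simple graph $G=(V,E)$. Edges
$(u_1,v_1),\dots,(u_k,v_k)$ with
$u_1\prec\dots\prec u_k\prec v_k\prec\dots\prec v_1$ are called a
\df{$k$-rainbow}, and a set of edges without a $2$-rainbow is a \df{queue}.
The \df{queue number} $\qn(G)$ is the least $k$ for which some order allows a
partition of $E$ into $k$ queues. Heath and Rosenberg~\cite{HR92}, who defined
these notions, showed that in a fixed order a set of edges splits into $k$
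queues exactly when it has no $(k+1)$-rainbow. Apart from elementary facts
about plane graphs, this is the only result that we use without proof.

In 1992, Heath, Leighton, and Rosenberg~\cite{HLR92} asked whether a constant
number of queues suffices for all planar graphs. After polylogarithmic and
logarithmic bounds~\cite{BFP13,Duj15}, Dujmovi\'c, Joret, Micek, Morin,
Ueckerdt, and Wood~\cite{DJMMUW20} answered the question with the constant
$49$, by means of their product structure theorem. Bekos, Gronemann, and
Raftopoulou~\cite{BGR23} stated the bound $42$, and a preprint of
F\"orster~\cite{For24} states $38$.\footnote{A preprint of Wang and
Yang~\cite{WY21} announces $27$. Its Theorem~2.2 embeds a planar graph in a
strong product without checking that the edges are preserved, and the later
papers cited here do not adopt the bound.} Pupyrev found a gap in the argument
for $42$~\cite{PupGap26} and subsequently proved the following
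theorem~\cite{Pup26}.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Every planar graph has queue number at most $33$.
\end{restatable}

In this paper we prove Theorem~\ref{thm:main} directly, without a product
structure theorem and without layouts of outerplanar graphs or planar
$3$-trees. One more observation improves by one both this bound and the bound
of $22$ for bipartite planar graphs from~\cite{Pup26}.

\begin{restatable}{theorem}{secondtheorem}\label{thm:second}
The queue number is at most $32$ for planar graphs, and at most $21$ for
bipartite planar graphs.
\end{restatable}

Section~\ref{sec:prelim} sets up the definitions, and
Section~\ref{sec:overview} compares our construction with the earlier ones.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and
Theorem~\ref{thm:second} in Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

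\subsection{Layers and Reversals}

Adding edges cannot decrease the queue number, so let $G$ be a connected planar
graph with at least two vertices. Choose a root $r$. The \df{layers} of $G$ are
the sets of vertices at equal distance from $r$. Each vertex other than $r$
chooses a neighbor in the previous layer as its \df{parent}, which defines a
breadth-first search (BFS) tree $T$. A \df{vertical path} is a path of $T$
between a vertex and one of its ancestors, possibly the vertex itself. It has
at most one vertex in each layer.

Our algorithm \df{places} the vertices one after another. The order $\prec$
compares vertices first by layer and then by the time of placement. We write
an edge as $(u,v)$ with $u$ placed before $v$. Edges
$(u_1,v_1),\dots,(u_k,v_k)$ are a \df{$k$-reversal} if $u_1\prec\dots\prec u_k$
lie in one layer and $v_k\prec\dots\prec v_1$ lie in one layer. The next lemma
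is the usual argument for products with a path~\cite{W05,DJMMUW20}.

\begin{lemma}\label{lem:reversal}
A set of edges without a $(k+1)$-reversal splits into $3k$ queues. If $G$ is
bipartite, it splits into $2k$ queues.
\end{lemma}

\begin{proof}
Divide the edges $(u,v)$ into three groups, according to whether $v$ lies one
layer before $u$, in the layer of $u$, or one layer after $u$. Nested edges of
one group join the same two layers, or lie in the same layer. A rainbow within
a group is therefore a reversal, and $k$ queues suffice for each group. If $G$
is bipartite, the middle group is empty.
\end{proof}

\subsection{Fences and Pockets}

A \df{fence} $F$ is a nonempty sequence of vertical paths $P_1,P_2,\dots$,
called \df{legs}, in which only consecutive legs may intersect. We also write
$F$ for the set of vertices on the legs. A subset of $F$ is \df{narrow} if it
is covered by at most four consecutive legs. A narrow set has at most four
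vertices in each layer.

Fences will always be placed leg by leg. Hence, for distinct $u,v\in F$ in the
same layer, $u\prec v$ means that every leg through $u$ precedes every leg
through $v$. A sequence of vertices, with repetitions allowed, is \df{sorted}
if the entries from each single layer appear in nondecreasing order.

A \df{pocket} is a plane graph $J$, possibly with loops and parallel edges,
that has the following structure.
\begin{itemize}
\item The outer face is bounded by a cycle $x,y_1,\dots,y_q$ with $q\ge1$; for
$q=1$ the cycle consists of two parallel edges. We call $x$ the \df{apex} and
$Y=(y_1,\dots,y_q)$ the \df{base}.
\item The remaining, \df{inner}, vertices form a nonempty set
$I\subseteq V\setminus\{r\}$.
\item Each $v\in I$ has a designated \df{parent edge} in $J$. It leads to the
parent of $v$ if the parent is in $I$, and to an outer vertex otherwise.
\end{itemize}
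The components of $T[I]$ are the \df{branches} of $J$. Each branch is attached
to the outer cycle by the parent edge of its \df{top} vertex, the one nearest
to $r$. In particular, $J$ is connected.

\section{Tripods and Fences}\label{sec:overview}

\subsection{The Previous Construction}

The proof in~\cite{Pup26} starts from the partition of~\cite{DJMMUW20} into
\df{tripods}, each made of three vertical paths. It contracts the tripods and
extends the $5$-queue layout of planar $3$-trees~\cite{ABGKP20}, which is built
on a drawing of outerplanar graphs~\cite{DPW04}, to the resulting multigraph.
It then shows that this layout respects the rotation at every vertex, and uses
the rotations to order the three paths of each tripod. Most of the effort goes
into making these steps agree with each other.

\subsection{New Construction}

We obtain the decomposition and its order in a single step. A fence runs across
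a pocket and separates the apex from the base, so that each remaining region
sees only four consecutive legs. Regions on the side of the apex are new
pockets and are handled first. The other regions, called cells, wait until no
pocket is left. A vertex then has four kinds of earlier neighbors: in its own
fence, in the base of its pocket, and on either of the two sides of its cell.
The four kinds of edges need $6$, $3$, $12$, and $12$ queues.

Several ideas come from earlier work. Coloring a region by where its tree paths
reach the boundary, and cutting it along such paths, is due to Pilipczuk and
Siebertz~\cite{PS21} and Dujmovi\'c et al.~\cite{DJMMUW20}. They use three
colors and Sperner's lemma. We use two colors and the path-following argument
known from the game of Hex~\cite{Gale79}. A fence can be viewed as a chain of
the \emph{bipods} that appear in~\cite{DJMMUW20,For24}. Ordering regions by
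their earlier neighbors goes back to layouts of graphs of bounded
treewidth~\cite{DMW05,Wie17,ABGKP20}, and saving queues by a planar order of
the vertical paths is the theme of~\cite{BGR23,Pup26}.

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Building a Fence}

\begin{lemma}\label{lem:fence}
Let $J$ be a pocket with apex $x$, base $Y=(y_1,\dots,y_q)$, and inner vertex
set $I$. Then $I$ can be partitioned into a fence $F$, the inner vertex sets of
pockets $J_1,\dots,J_s$ with apex $x$, and nonempty sets $C_1,\dots,C_t$, where
$s,t\ge0$, so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If the parent of a vertex of $F$ is in $I$, then it is in $F$.
\item Each $J_j$ contains all edges of $J$ at the inner vertices of $J_j$, and
its base is a sequence $A_j$ of vertices of $F$. For each $C_j$ there is a
sequence $B_j$ of vertices of $F$ such that all neighbors of $C_j$ in $J$ lie
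in $C_j\cup B_j\cup Y$.
\item The concatenations $A_1\cdots A_s$ and $B_1\cdots B_t$ are sorted. Each
$A_j$ and each $B_j$ is narrow, and so is every pair of vertices of $F$ that
are adjacent in $J$.
\item If $(y_i,v)$ and $(y_j,v')$ are edges of $J$, where $i<j$ and $v,v'\in F$
lie in one layer, then $v\preceq v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement concerns only edges with an inner end, and adding such edges
makes it stronger. So delete all other edges, except those of the outer cycle.
As $J$ is connected and $I\ne\emptyset$, every inner face now has an inner
vertex at some corner. Triangulate each inner face with more than three sides
by diagonals from such a corner, allowing loops and parallel edges. Every inner
face then has at most three sides and still has an inner vertex.

\paragraph{The legs.}
Color $x$ red and $Y$ blue. Give each branch the color of the outer vertex to
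which it is attached. The only bichromatic edges of the outer cycle are its two
edges $e=(x,y_1)$ and $e'=(x,y_q)$, and every inner face has zero or two
bichromatic sides. Thus, if we enter the pocket through $e$ and leave each face
through its other bichromatic side, we pass through a sequence of faces and
exit through $e'$. The first face is a triangle $xy_1a$ and the last is a
triangle $xy_qb$, with $a,b\in I$.

An edge between inner vertices is a \df{link} if it is bichromatic, or if one
of its ends is adjacent to an outer vertex of the opposite color. In each face
of our sequence the inner vertices are connected by links: either both colors
occur among them, or the face has an outer vertex of the opposite color.
Consecutive faces share an inner vertex, so there is a walk of links from $a$
to $b$.

Take a shortest sequence of branches $S_1,\dots,S_m$ such that $a\in S_1$,
$b\in S_m$, and for each $k<m$ a link joins some $b_k\in S_k$ to some
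$a_{k+1}\in S_{k+1}$. These branches are distinct. Put $a_1=a$ and $b_m=b$. Let
$P_{2k-1}$ be the vertical path from $a_k$ up to the top of $S_k$, and let
$P_{2k}$ be the vertical path from that top down to $b_k$. Then
$F=(P_1,\dots,P_{2m})$ is a fence that satisfies~(i). The concatenation
$W=P_1P_2\cdots P_{2m}$ is sorted.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[font=\small]
\fill[red!10] (2,3)--(2,2.3)--(3,1.5)--(3.8,1.5)--(4.8,.7)--(5.8,1.5)
  --(6.6,1.5)--(7.6,2.3)--(7.6,3)--cycle;
\draw (0,0) rectangle (12,3);
\draw[red] (0,3)--(1,1.5) (2,2.3)--(2,3) (7.6,2.3)--(7.6,3)
  (10.1,2.3)--(10.1,3) (11,1.5)--(12,3);
\draw[blue] (0,0)--(1,1.5) (4.8,.7)--(4.8,0) (8.6,1.5)--(8.6,0)
  (11,1.5)--(12,0);
\draw[very thick] (1,1.5)--(2,2.3)--(3,1.5)--(3.8,1.5)--(4.8,.7)--(5.8,1.5)
  --(6.6,1.5)--(7.6,2.3)--(8.6,1.5)--(9.2,1.5)--(10.1,2.3)--(11,1.5);
\path (6,3) node[above]{$x$} (6,0) node[below]{$Y$}
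  (0,1.5) node[left]{$e$} (12,1.5) node[right]{$e'$}
  (1,1.5) node[left]{$a$} (11,1.5) node[right]{$b$}
  (3,1.5) node[below]{$b_1$} (3.8,1.5) node[above]{$a_2$}
  (5.8,1.5) node[above]{$b_2$} (6.6,1.5) node[below]{$a_3$}
  (2,2.3) node[above left]{$c_1$} (4.8,.7) node[below left]{$c_2$}
  (7.6,2.3) node[above right]{$c_3$} (10.1,2.3) node[above right]{$c_4$};
\end{tikzpicture}
\caption{The path $\Pi$ (thick) and its posts, with the apex stretched into the
top side. The branches $S_3$ and $S_4$ are both red, so their link receives a
blue post. The piece of the shaded face is covered by $P_2,\dots,P_5$.}
\label{fig:fence}
\end{figure}

\paragraph{The regions.}
Let $\Pi$ be the path from $a$ to $b$ formed by the chosen links and the tree
paths from $a_k$ to $b_k$. Let $c_k$ be the lowest common ancestor of $a_k$ and
$b_k$. We connect $\Pi$ to the outer cycle by the following \df{posts}; see
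Figure~\ref{fig:fence}:
\begin{itemize}
\item for each $k$, the \df{stem} of $S_k$, which follows parent edges from
$c_k$ to the outer cycle;
\item the sides $ax$, $ay_1$, $bx$, $by_q$ of the first and the last triangle;
\item for each chosen link that is monochromatic, one edge from an end of the
link to an outer vertex of the opposite color.
\end{itemize}
A post that is listed twice counts once. A post has the color of its outer end,
and it meets $\Pi$ only in its other end, its \df{foot}. Distinct posts can
share only their ends. Let $K$ be the union of $\Pi$, the posts, and the outer
cycle. The inner vertices of $K$ are exactly those of $F$.

Extend $\Pi$ through the two triangles to the midpoints of $e$ and $e'$. This
curve cuts the pocket in two, with the red posts on one side and the blue posts
on the other. The posts of each color are therefore linearly ordered from $e$
to $e'$, and their feet follow this order along $\Pi$. Every inner face of $K$,
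except for the two triangles, lies between two consecutive posts of one color;
we give it that color. Its boundary is a cycle, which consists of a path on
vertices of $F$ together with $x$, if the face is red, or with a subpath of
$Y$, if it is blue. We call the path in $F$ the \df{piece} of the face, and we
read it from the earlier post to the later one.

Consider, in order, the red and the blue faces of $K$ that have vertices of $J$
in their interior. The part of $J$ drawn in the closure of the $j$-th such red
face is a pocket $J_j$, and its base $A_j$ is the piece of the face. Let $C_j$
be the set of vertices inside the $j$-th such blue face, and let $B_j$ be the
piece of that face. This gives the partition of $I$, and~(ii) holds because no
edge crosses $K$.

\paragraph{Property (iii).}
Reading all pieces of one color in order, we follow $\Pi$ and make a detour up
and down each stem of that color. The sequence $W$ does the same with detours
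along all stems. Up to immediate repetitions, $A_1\cdots A_s$ and
$B_1\cdots B_t$ are thus subsequences of $W$, so they are sorted.

Put $c_0=a$ and $c_{m+1}=b$. For $0\le k\le m$, let $\Pi_k$ be the subpath of
$\Pi$ from $c_k$ to $c_{k+1}$. The legs $P_{2k}$ and $P_{2k+1}$ cover $\Pi_k$
and the inner vertices of all posts with a foot on $\Pi_k$; here nonexistent
legs are read as empty. Moreover, $\Pi_k$ contains feet of both colors. For
$k=0$ and $k=m$, use $a$ and $b$. Otherwise use the stems of $S_k$ and
$S_{k+1}$, or, if these have the same color, one of them and the post of their
link.

Now take two consecutive posts of one color, and let $k$ be the largest index
such that $\Pi_k$ contains the first foot. If $k<m$, then $\Pi_{k+1}$ contains
a later foot of that color. So the second foot is on $\Pi_k$ or $\Pi_{k+1}$,
and the piece between the two posts is covered by $P_{2k},\dots,P_{2k+3}$.
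Every piece is therefore narrow. Finally, an edge between two vertices of $F$
lies in the closure of an inner face of $K$, so both its ends are on one piece.

\paragraph{Property (iv).}
Suppose that $v'\prec v$. The part of $W$ from $a$ to $v'$ and the part from
$v$ to $b$ are disjoint. Indeed, they could meet only in a branch $S_k$ with
$v'\in P_{2k-1}$ and $v\in P_{2k}$. There the first part consists of
descendants of $v'$ and the second of descendants of $v$, and distinct vertices
of one layer have no common descendant. Extend the first part to $y_j$ and,
through the first triangle, to the midpoint of $e$. Extend the second to $y_i$
and, through the last triangle, to the midpoint of $e'$. We get two disjoint
curves in the pocket whose ends alternate along the outer cycle, which is
impossible.
\end{proof}

\subsection{The Vertex Order}

A \df{cell} is a nonempty set $C\subseteq V$ together with two sequences of
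vertices, $Y_C$ and $B_C$, its \df{sides}. The algorithm keeps one waiting list
of cells and one of pockets, both first-in first-out. It begins by placing $r$
and listing the cell $C=V\setminus\{r\}$ with $Y_C$ empty and $B_C=(r)$. As
long as a cell is waiting, it removes the first cell $C$ and runs the following
\df{phase}.
\begin{enumerate}
\item Let $O$ be the set of placed vertices, and obtain $G_C$ from
$G[O\cup C]$ by contracting $O$ to a vertex $x$ and deleting loops. Draw $G_C$
with $x$ on the outer face. Surround the drawing by two parallel edges from $x$
to a new \df{dummy} vertex. Put the result, with the dummy vertex as its base,
on the list of pockets.
\item As long as a pocket is waiting, remove the first one and apply
Lemma~\ref{lem:fence} to it. Place the fence leg by leg. Append $J_1,\dots,J_s$
to the list of pockets. Append $C_1,\dots,C_t$ to the list of cells, where
$C_j$ has the sides $Y_{C_j}=Y$ and $B_{C_j}=B_j$. If the base $Y$ is a dummy,
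let $Y_{C_j}$ be empty instead.
\end{enumerate}

\begin{lemma}\label{lem:algorithm}
The algorithm is well defined and places every vertex. Let $v$ belong to the
fence $F$ built in a pocket $J$ during the phase of a cell $C$. Then every
neighbor $u$ of $v$ in $G$ that is placed before $v$ lies in $F$, in the base
of $J$, in $Y_C$, or in $B_C$. In the first two cases, $(u,v)$ is an edge of
$J$.
\end{lemma}

\begin{proof}
We maintain four invariants, which hold at the start.
\begin{enumerate}[label=(\alph*)]
\item The parent of a placed vertex other than $r$ is placed.
\item The waiting cells and the inner vertex sets of the waiting pockets
partition the unplaced vertices.
\item For every cell $C$ created so far, the vertices of $Y_C\cup B_C$ are
placed and include all neighbors of $C$ outside $C$.
\item During the phase of $C$, every waiting pocket contains all edges of $G_C$
at its inner vertices, and its base is placed or is a dummy.
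\end{enumerate}
In step~1, $G[O]$ is connected by~(a), so $G_C$ is planar. By~(c), the parent
of each vertex of $C$ lies in $O\cup C$, so $T$ supplies the parent edges.
Hence step~1 produces a pocket, and the invariants are kept.

In step~2, let $v$ be an inner vertex of the current pocket $J$, and let $u$ be
a neighbor of $v$ in $G$. By~(c) and~(d), one of the following holds:
\begin{itemize}
\item $u\in Y_C\cup B_C$, and $v$ is adjacent to $x$ in $J$; or
\item $u$ is an inner or base vertex of $J$, and the edge between $u$ and $v$
belongs to $J$.
\end{itemize}
In particular, $u$ is inner or already placed, so Lemma~\ref{lem:fence}(i)
preserves~(a). The partition in Lemma~\ref{lem:fence} preserves~(b), and
Lemma~\ref{lem:fence}(ii) preserves~(d). For $v\in C_j$,
Lemma~\ref{lem:fence}(ii) excludes the first alternative and then gives~(c) for
the new cell $C_j$.

Every fence is nonempty, so the algorithm stops, and by~(b) it has then placed
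all vertices. The claim about neighbors follows from the two alternatives,
because the inner vertices of $J$ outside $F$ are placed after $F$.
\end{proof}

\subsection{Counting Queues}

According to the four cases of Lemma~\ref{lem:algorithm}, we call $(u,v)$ a
\df{fence edge}, a \df{base edge}, a \df{$Y$-edge}, or a \df{$B$-edge}.

\begin{lemma}\label{lem:between}
The base edges contain no $2$-reversal. Neither the $Y$-edges nor the $B$-edges
contain a $5$-reversal.
\end{lemma}

\begin{proof}
List the bases, other than dummies, in the order in which their pockets are
processed. In a second list, put the sides $B_C$ in the order in which their
cells are processed. Since the waiting lists are first-in first-out, both
orders are the orders of creation. The concatenation of each list is therefore
sorted: entries from one fence are sorted by Lemma~\ref{lem:fence}(iii), and
entries from different fences appear in the order of placement.

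Fix one of the three types of edges. The \df{source} of an edge $(u,v)$ of this
type is the base of $J$, the side $Y_C$, or the side $B_C$, respectively, with
$J$ and $C$ as in Lemma~\ref{lem:algorithm}. The source contains $u$. It is a
member of the first list for base edges and $Y$-edges, and of the second list
for $B$-edges. As $v$ advances in the order of placement, the source never
moves backward in its list. For $Y$-edges this holds because cells are
processed in the order of the pockets that created them.

Consider a reversal $(u_1,v_1),\dots,(u_k,v_k)$ of the fixed type, and let
$i<j$. The vertex $v_j$ is placed before $v_i$, so the source of $(u_j,v_j)$ is
not later than that of $(u_i,v_i)$. If it were earlier, sortedness would give
$u_j\preceq u_i$, which is false. So all $k$ edges have the same source. A
source has at most four vertices in each layer, and hence $k\le4$.

For base edges, a common source means a common pocket. If $k\ge2$, then $u_1$
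precedes $u_2$ along its sorted base, while $v_2\prec v_1$. This contradicts
Lemma~\ref{lem:fence}(iv).
\end{proof}

\begin{lemma}\label{lem:within}
The fence edges inside layers split into two queues, and the fence edges
between layers split into four queues.
\end{lemma}

\begin{proof}
Fences are placed one after another, so a rainbow of either kind lies in a
single fence. By Lemma~\ref{lem:fence}(iii), the ends of each of its edges lie
on legs whose indices differ by at most three. An edge inside a layer thus has
at most two vertices between its ends, and a rainbow of such edges has size at
most two.

In a $k$-rainbow of the second kind, let $w_1\prec\dots\prec w_k$ be the ends
in one layer and $z_k\prec\dots\prec z_1$ the ends in the next layer, with
$w_i$ joined to $z_i$. Choose legs $P_\alpha\ni w_1$, $P_\beta\ni z_1$,
$P_{\alpha'}\ni w_k$, and $P_{\beta'}\ni z_k$ with $|\alpha-\beta|\le3$ and
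$|\alpha'-\beta'|\le3$. For $k\ge2$ we have $\alpha'-\alpha\ge k-1$ and
$\beta-\beta'\ge k-1$, and so
\begin{equation}\label{eq:legs}
2(k-1)\le(\alpha'-\alpha)+(\beta-\beta')=(\beta-\alpha)+(\alpha'-\beta')\le6.
\end{equation}
Hence $k\le4$.
\end{proof}

\maintheorem*

\begin{proof}
Use the order $\prec$ produced by the algorithm. The fence edges need $2+4$
queues by Lemma~\ref{lem:within}. By Lemmas~\ref{lem:reversal}
and~\ref{lem:between}, the base edges need $3$ queues, and the $Y$-edges and
the $B$-edges need $12$ queues each. By Lemma~\ref{lem:algorithm} there are no
other edges, so $\qn(G)\le6+3+12+12=33$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

So far the BFS tree was arbitrary. A suitable choice saves one queue, much as
one queue is saved inside tripods in~\cite{DJMMUW20,BGR23}. For bipartite
graphs we also use, as in~\cite{FKMPR23}, that no edge lies inside a layer.

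\secondtheorem*

\begin{proof}
Number the vertices arbitrarily, and let the parent of each vertex be its
lowest-numbered neighbor in the previous layer. Suppose that $k=4$
in~\eqref{eq:legs}. Then all the inequalities are tight, which forces
$\beta'=\alpha$ and $\alpha'=\beta$. So $w_1$ is the parent of $z_4$, and $w_4$
is the parent of $z_1$. But $z_1$ and $z_4$ are then both adjacent to both
$w_1$ and $w_4$, and neither would have chosen the higher-numbered of the two.
Thus three queues suffice for the fence edges between layers, and
$\qn(G)\le32$.

A bipartite planar graph can be made connected by adding bridges, which keeps
it bipartite and planar. It has no fence edges inside layers, and
Lemma~\ref{lem:reversal} applies with the factor two. Hence
$\qn(G)\le3+2\cdot(1+4+4)=21$.
\end{proof}

The known lower bounds are only $4$ for planar graphs~\cite{ABGKP20} and $3$
for bipartite planar graphs~\cite{FKMPR23}. Of our $32$ queues, $24$ hold edges
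between a cell and its sides, and their analysis ignores how the fences are
arranged inside the cell. Can planarity be used to reduce this number, as it
does for the base edges?

\begin{thebibliography}{99}

\bibitem{ABGKP20}
J.~M. Alam, M.~A. Bekos, M.~Gronemann, M.~Kaufmann, and S.~Pupyrev.
Queue layouts of planar 3-trees.
\emph{Algorithmica}, 82(9):2564--2585, 2020.

\bibitem{BGR23}
M.~A. Bekos, M.~Gronemann, and C.~N. Raftopoulou.
An improved upper bound on the queue number of planar graphs.
\emph{Algorithmica}, 85(2):544--562, 2023.

\bibitem{BFP13}
G.~Di~Battista, F.~Frati, and J.~Pach.
On the queue number of planar graphs.
\emph{SIAM J. Comput.}, 42(6):2243--2285, 2013.

\bibitem{Duj15}
V.~Dujmovi\'c.
Graph layouts via layered separators.
\emph{J. Combin. Theory Ser. B}, 110:79--89, 2015.

\bibitem{DJMMUW20}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood.
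Planar graphs have bounded queue-number.
\emph{J. ACM}, 67(4):22:1--22:38, 2020.

\bibitem{DMW05}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood.
Layout of graphs with bounded tree-width.
\emph{SIAM J. Comput.}, 34(3):553--579, 2005.

\bibitem{DPW04}
V.~Dujmovi\'c, A.~P\'or, and D.~R. Wood.
Track layouts of graphs.
\emph{Discrete Math. Theor. Comput. Sci.}, 6(2):497--522, 2004.

\bibitem{For24}
H.~F\"orster.
From tripods to bipods: Reducing the queue number of planar graphs costs just
one leg. arXiv:2401.16191, 2024.

\bibitem{FKMPR23}
H.~F\"orster, M.~Kaufmann, L.~Merker, S.~Pupyrev, and C.~Raftopoulou.
Linear layouts of bipartite planar graphs.
In \emph{Algorithms and Data Structures (WADS)}, pages 444--459. Springer, 2023.

\bibitem{Gale79}
D.~Gale.
The game of Hex and the Brouwer fixed-point theorem.
\emph{Amer. Math. Monthly}, 86(10):818--827, 1979.

\bibitem{HLR92}
L.~S. Heath, F.~T. Leighton, and A.~L. Rosenberg.
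Comparing queues and stacks as mechanisms for laying out graphs.
\emph{SIAM J. Discrete Math.}, 5(3):398--412, 1992.

\bibitem{HR92}
L.~S. Heath and A.~L. Rosenberg.
Laying out graphs using queues.
\emph{SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{PS21}
M.~Pilipczuk and S.~Siebertz.
Polynomial bounds for centered colorings on proper minor-closed graph classes.
\emph{J. Combin. Theory Ser. B}, 151:111--147, 2021.

\bibitem{PupGap26}
S.~Pupyrev.
A gap in the 42-queue layout algorithm for planar graphs.
arXiv:2608.05508, 2026.

\bibitem{Pup26}
S.~Pupyrev.
Tripod reordering: A 33-queue layout of planar graphs.
arXiv:2611.14817, 2026.

\bibitem{WY21}
J.~Wang and D.~Yang.
Queue layouts and nonrepetitive colouring of planar graphs and powers of trees.
arXiv:2103.04670, 2021.

\bibitem{Wie17}
V.~Wiechert.
On the queue-number of graphs with bounded tree-width.
\emph{Electron. J. Combin.}, 24(1):P1.65, 2017.

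\bibitem{W05}
D.~R. Wood.
Queue layouts of graph products and powers.
\emph{Discrete Math. Theor. Comput. Sci.}, 7:255--268, 2005.

\end{thebibliography}

\end{document}
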